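# Characteristic classes of secant varieties of curves and the gradient map of the Hankel determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a smooth curve of genus $g$ embedded by a line bundle $L$ of degree $d$. We give closed formulas for the Schwartz–MacPherson, Mather and Segre classes of the secant variety $\operatorname{Sec}_kC$, for every $k$ and $g$. The first two hold whenever $L$ separates $2k$ points. The third holds for $d\ge 2g+2k$, a bound that cannot be lowered in general. For rational normal curves this covers every proper secant variety, and it gives the projective degrees of all maps defined by the minors of a given size of a Hankel matrix. As a consequence we prove Nogueira's conjecture on the projective degrees of the gradient map of the Hankel determinant and on the Schwartz–MacPherson class of its complement.

**Keywords:** characteristic classes, gradient maps, secant varieties, Hankel matrices.

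## Introduction

The Chern class of a manifold has several extensions to singular varieties. The Schwartz–MacPherson class $c_{\rm SM}$ of a projective variety records the Euler characteristics of its general linear sections, and the Mather class $c_{\rm Ma}$ records its polar degrees. The Segre class records the projective degrees of the rational map given by its equations. Closed formulas for these classes are known for few families with non-isolated singularities.

Secant varieties of curves are a natural family to consider. Let $C\subset\mathbb P^{2r}$ be a rational normal curve. Then $\operatorname{Sec}_rC$ is the hypersurface defined by the Hankel determinant of order $r+1$. Let $\phi_r$ be its gradient map and $U_r$ its complement. In his thesis [Nog20], J. Nogueira proved that $\deg\phi_r$ is the Catalan number $\mathcal C_r=\frac1{r+1}\binom{2r}r$, settling a conjecture of Mostafazadehfard and Simis [MS16]. He showed that $\phi_r$ has the same projective degrees as the map given by the equations of $\operatorname{Sec}_{r-1}C$, and computed $d_i(\phi_r)$ for $i\le4$. He also found the Mather class of this hypersurface and the Euler characteristic of every secant variety of a rational normal curve. From these results and computations for $r\le5$ he proposed the following, where $c_i$ is the coefficient of $[\mathbb P^i]$ in $c_{\rm SM}$.

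**Conjecture A** ([Nog20]).
$$c_i(U_r)=\binom r{\lfloor i/2\rfloor}\binom r{\lceil i/2\rceil},\qquad d_i(\phi_r)=\sum_{a}\binom a{i-a}\binom ra\,\mathcal C_a .$$

We prove this conjecture. More generally, we compute all three classes without requiring that the secant variety be a hypersurface or that the curve be rational.

The text has four chapters. Chapter 1 collects preliminaries. In Chapter 2 we compute the Schwartz–MacPherson class. For $\alpha=\sum a_i[\mathbb P^i]$ write $\alpha(y)=\sum a_iy^i$.

**Theorem 2.2.** *If $L$ separates $2k$ points, then*
$$1+y\,c_{\rm SM}(\operatorname{Sec}_kC)(y)=[u^k]\;\frac{(u+y)^k(1+uy)^{d-2g+1-k}(1+2uy+u^2)^g}{(1-u)(1+u)^{2g-1}}.\tag{A}$$

For $g=0$ the coefficients are positive (Corollary 2.3). Under the same hypothesis, Theorem 2.4 gives the Mather class and the local Euler obstruction, and Corollary 2.5 gives the generic Euclidean distance degree. The case $g=0$ of that corollary is due to Ottaviani, Spaenlehauer and Sturmfels [OSS14].

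Chapter 3 treats the Segre class. When $d\ge2g+2k$, the ideal of $\operatorname{Sec}_kC$ is generated by forms of degree $k+1$ [ENP20]. They define a rational map $\psi$ on $\mathbb P^n$, where $n=d-g$.

**Theorem 3.6.** *Suppose $\rho:=d-2g-2k\ge0$. Then*
$$s(\operatorname{Sec}_kC,\mathbb P^n)=\sum_{b=0}^{n-1}\frac{\kappa_b\,h^{b+1}}{(1+(k+1)h)^{b+1}},\qquad d_0(\psi)=1,\qquad d_{b+1}(\psi)=(k+1)d_b(\psi)-\kappa_b,$$
*where*
$$\kappa_b=b!\sum_{\substack{j\ge1,\ l\ge0\\ j+l\le k}}(-1)^l(k+1-j)\,\big[z^{b+1}x_1^jx_2^lw^{\,n+2-g-2j-l}\big]\,\Omega_{j,l},\tag{B}$$
$$\Omega_{j,l}=(z+x_1)^{n+1-g-j}(w+x_2)^{2-2g}\,\Delta^g\exp\big(\rho(x_1+x_2)+(k+1-j-l)(w+x_2)\big),$$
$$\Delta=(z+2x_1)(w+2wx_2-x_2)+2x_1(z+x_1)(w-2-x_2).$$
*Negative powers of $w+x_2$ are expanded in $x_2/w$.*

For Hankel matrices this becomes an elementary sum (Corollary 3.7). The maps studied in [Nog20, Chapter 3] are the case $g=0$, $\rho=2$. The formula can fail for $\rho=-1$ (Example 3.8), and we do not determine the Segre class in that range.

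The proof uses Bertram's iterated blow-up [Ber92] and the wall-crossing method of Thaddeus [Tha94], to whom the bundles $W^\pm$ below are due. Thaddeus computes with the line bundles on one model of his sequence of flips. Here the hyperplane class and the class defining $\psi$ generally live on different models, so we cross the walls inside each exceptional divisor. For Hankel matrices, the multiplicity of the algebra of minors, which governs the last projective degree, was studied by Nam [Nam11]. The local structure of these secant varieties is studied in [Bro26] and [ENP26].

In Chapter 4 we specialize to hypersurfaces.

**Theorem 4.1.** *Conjecture A holds for all $r\ge1$.*

We also solve the analogous problem for elliptic normal curves, where the gradient map has degree $4^k$ (Theorem 4.2).

## Notation and conventions

We work over $\mathbb C$. The curve $C$ is smooth, connected and projective, with canonical bundle $K$ and symmetric products $C^{(m)}$. We put $N=\chi(L)=d-g+1$. Projective spaces parametrize lines, $\mathbb P^n=\mathbb PH^0(L)^*$, and a point is often identified with a functional representing it.

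The bundle $L$ *separates $m$ points* if $H^0(L)\to H^0(L|_D)$ is onto for all $D\in C^{(m)}$. This holds if $d\ge2g-1+m$. We write $\Sigma_k=\operatorname{Sec}_kC$ for the union of the spans $\langle D\rangle$, $D\in C^{(k)}$. We set $\Sigma_0=\emptyset$ and $\Sigma_k^\circ=\Sigma_k\setminus\Sigma_{k-1}$.

Characteristic classes are pushed forward to $A_*\mathbb P^n$, and $h$ is the hyperplane class. The symbol $[u^a]$ extracts a coefficient, and $0^0=1$.

## Chapter 1. Characteristic classes

### 1.1 Preliminaries

MacPherson's transformation [Mac74] is additive on constructible functions and sends $1_Y$ to $c_{\rm SM}(Y)$. This class equals $c(TY)\cap[Y]$ for smooth projective $Y$. The transformation commutes with proper pushforward, which is defined on functions by Euler characteristics of fibres.

Suppose a proper birational map $\beta\colon B\to Y$ lifts to the Nash blow-up, and let $\widetilde T$ be the pullback of the Nash bundle. Then [Ful84, Example 4.2.9]
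$$c_{\rm Ma}(Y)=\beta_*(c(\widetilde T)\cap[B]),\qquad \operatorname{Eu}_Y(f)=\int c(\widetilde T)\cap s(\beta^{-1}(f),B).\tag{1.1}$$

Let $Y\subset\mathbb P^n$ be defined by forms of degree $a$. Let $\pi\colon X\to\mathbb P^n$ be proper and birational, with $Z=\pi^{-1}Y$ a Cartier divisor, and put $H=\pi^*h$. The projective degrees of the map given by the forms are $d_b=\int H^{n-b}(aH-Z)^b$. Put $\kappa_b=\int H^{n-1-b}(aH-Z)^bZ$. Writing $1+Z=(1+aH)-(aH-Z)$ gives
$$d_{b+1}=ad_b-\kappa_b,\qquad s(Y,\mathbb P^n)=\pi_*\frac Z{1+Z}=\sum_b\frac{\kappa_bh^{b+1}}{(1+ah)^{b+1}}.\tag{1.2}$$

Finally, let $U$ be the complement of a hypersurface in $\mathbb P^n$, and let $d_i$ be the projective degrees of the gradient map. Aluffi's theorem [Alu03, Theorem 2.1] reads
$$\sum_id_it^i=\frac{c_{\rm SM}(U)(y)}{(1+y)^n},\qquad t=-\frac1{1+y}.\tag{1.3}$$

### 1.2 Integrals on symmetric products

For a bundle $W$ with Chern roots $w_i$, put $e_z(W)=\prod(z+w_i)$. We extend $e_z$ multiplicatively to virtual bundles, expanding in $1/z$. If $\zeta$ is the hyperplane class of $\mathbb P(W)$ and $G$ is a polynomial, then
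$$G(\zeta)\quad\text{pushes forward to}\quad[z^{-1}]\,G(z)/e_z(W).\tag{1.4}$$

Let $S=C^{(j)}\times C^{(l)}$, with points $(D,D')$. Let $x_1,x_2$ be the classes of the conditions that $D$, respectively $D'$, contain a fixed point. A symplectic basis of $H^1(C)$ induces classes $\xi_\alpha,\eta_\alpha$ on the first factor and $\xi'_\alpha,\eta'_\alpha$ on the second. Put
$$\Theta_{a,b}=\sum_{\alpha=1}^g(a\xi_\alpha+b\xi'_\alpha)(a\eta_\alpha+b\eta_\alpha').$$
For a line bundle $M$ on $C$, let $R(M;a,b)$ be the virtual bundle on $S$ with fibre $R\Gamma(M(-aD-bD'))^*$. When $l=0$ we write $x$, $\theta=\Theta_{1,0}$ and $R(M;a)$.

The next lemma is standard; compare [ACGH85, Chapter VIII] and [Tha94].

**Lemma 1.1.**

(a) *With $t=ax_1+bx_2$,*
$$e_z(R(M;a,b))=(z+t)^{\chi(M)-aj-bl}\exp\frac{\Theta_{a,b}}{z+t}.$$

(b) *Let $\Psi$ and $\Psi_{a,b}$ be finitely many power series in $x_1,x_2$, and put $B=\sum\Psi_{a,b}\begin{pmatrix}a^2&ab\\ab&b^2\end{pmatrix}$. Then*
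$$\int_S\Psi\exp\Big(\sum\Psi_{a,b}\Theta_{a,b}\Big)=[x_1^jx_2^l]\ \Psi\cdot\det\big(I+\operatorname{diag}(x_1,x_2)B\big)^g.$$

*Proof.* On $C\times S$, the universal divisor $aD+bD'$ has class $(aj+bl)[\mathrm{pt}]+\gamma+t$, where $\gamma$ is the mixed Künneth component and $\gamma^2=-2[\mathrm{pt}]\Theta_{a,b}$. Grothendieck–Riemann–Roch gives
$$\operatorname{ch}R(M;a,b)=(\chi(M)-aj-bl+\Theta_{a,b})\exp t,$$
which is equivalent to (a).

By [Mcd62], under the integral each product $\xi_\alpha\eta_\alpha$ may be replaced by $x_1$, and a monomial containing exactly one of $\xi_\alpha,\eta_\alpha$ contributes zero. The same holds on the second factor. The exponential in (b) is a product over $\alpha$. The terms of each factor that can contribute are
$$1+B_{11}\xi_\alpha\eta_\alpha+B_{22}\xi'_\alpha\eta'_\alpha+(\det B)\,\xi_\alpha\eta_\alpha\xi'_\alpha\eta'_\alpha .$$
This proves (b). ∎

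## Chapter 2. Secants of curves

### 2.1 Secant bundles

Let $\mathcal E_m=R(L;0)-R(L;1)$ be the bundle on $C^{(m)}$ with fibre $H^0(L|_G)^*$ at $G$. The *support* of $f\in H^0(L|_G)^*$ is the smallest $D\le G$ such that $f$ factors through $L|_D$. We call $f$ *nondegenerate* if $D=G$. Residues identify $H^0(L|_G)^*$ with $H^0(KL^{-1}(G)|_G)$, and the nondegenerate elements are the nowhere vanishing sections.

When $L$ separates $m$ points, there is a natural surjection $\beta_m\colon B_m=\mathbb P(\mathcal E_m)\to\Sigma_m$. We recall a form of Terracini's lemma; see [Ber92, §1].

**Lemma 2.1.**

(a) *If $f\in H^0(L|_G)^*$ has support $D$, then the differential of $\mathcal E_m\to H^0(L)^*$ at $(G,f)$ has the same image as $H^0(L|_{G+D})^*\to H^0(L)^*$.*

(b) *Suppose $L$ separates $2k$ points and $j\le m\le k$. Each $f\in\Sigma_j^\circ$ lies on $\langle D\rangle$ for a unique $D\in C^{(j)}$, and the scheme $\beta_m^{-1}(f)$ is $D+C^{(m-j)}$.*

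*Proof.* (a) Work near each point of $G$, in a local coordinate. There $f(s)$ is the sum of the residues of $sp/q$, with $q$ monic and $\deg p<\deg q$. The coefficients of $p$ and $q$ are coordinates on $\mathcal E_m$. Write $p/q=p_0/q_0$ in lowest terms, so that $q_0$ defines $D$. The variation of $p/q$ is $(\dot pq_0-p_0\dot q)/(qq_0)$. Since $p_0$ and $q_0$ are coprime, its numerator runs through all polynomials of degree less than $\deg qq_0$.

(b) For divisors of degree at most $k$ we have $\langle G\rangle\cap\langle G'\rangle=\langle\min(G,G')\rangle$. This gives uniqueness and describes the fibre as a set. By (a), its tangent spaces have dimension $2m-(m+j)=m-j$, so it is smooth. ∎

### 2.2 The Schwartz–MacPherson class

**Theorem 2.2.** *If $L$ separates $2k$ points, then formula (A) holds.*

*Proof.* Put $\chi_m=\chi_{\rm top}(C^{(m)})$, so that $\sum\chi_mt^m=(1-t)^{2g-2}$ [Mcd62]. By Lemma 2.1,
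$$\beta_{m*}1=\sum_{j=1}^m\chi_{m-j}1_{\Sigma_j^\circ}\qquad(m\le k).$$
Set $b_0=1$ and $b_m=\chi_m+y\,(\beta_{m*}c(TB_m))(y)$. Applying MacPherson's transformation and summing over the strata, we get
$$1+y\,c_{\rm SM}(\Sigma_k)(y)=[t^k]\,(1-t)^{1-2g}\sum_mb_mt^m.\tag{2.1}$$

Put $z=1/y$. The relative Euler sequence and (1.4) give
$$b_m=\int_{C^{(m)}}c(TC^{(m)})\,\frac{e_{1+z}(\mathcal E_m)}{e_z(\mathcal E_m)},$$
where the term of degree zero in $y$ is $\chi_m$. We use this expression to define $b_m$ for $m>k$. By Lemma 1.1(a), and because $TC^{(m)}$ is the bundle $\mathcal E_m$ for $L=K$,
$$e_z(\mathcal E_m)=z^N(z+x)^{m-N}\exp\frac{-\theta}{z+x},\qquad c(TC^{(m)})=(1+x)^{m+1-g}\exp\frac{-\theta}{1+x}.\tag{2.2}$$
Lemma 1.1(b) then yields
$$b_m=[x^m]\ \varphi^m\,\tau^N(1+x)^{1-g}\Big(1-\frac{x\varphi'}\varphi\Big)^g,$$
where
$$\varphi=\frac{(1+x)(1+z+x)}{z+x},\qquad \tau=\frac{(1+z)(z+x)}{z(1+z+x)}.$$
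Put $t=x/\varphi$. Since $dt/t=(1-x\varphi'/\varphi)\,dx/x$, the change of variables formula for residues gives
$$\sum_mb_mt^m=\tau^N\Big(\frac{1-x\varphi'/\varphi}{1+x}\Big)^{g-1}.$$

Now use the coordinate $u=x/(1+z+x)$, and write $Q=1+2uy+u^2$. Then
$$\tau=1+uy,\qquad t=\frac{u(1+uy)}{u+y},\qquad 1-t=\frac{y(1-u^2)}{u+y},\qquad 1+x=\frac{u+y}{y(1-u)},$$
$$\frac{dx}x=\frac{du}{u(1-u)},\qquad\frac{dt}t=\frac{yQ\,du}{u(1+uy)(u+y)}.$$
Therefore
$$\sum_mb_mt^m=(1+uy)^{N-g+1}Q^{g-1}(1+u)^{2-2g}(1-t)^{2g-2}.$$
The right side of (2.1) is the residue of $t^{-k}(1-t)^{1-2g}\big(\sum b_mt^m\big)\,dt/t$. Written in terms of $u$, it is (A). ∎

**Corollary 2.3.** *For a rational normal curve in $\mathbb P^n$ with $n\ge2k-1$,*
$$c_i(\Sigma_k)=\sum_{a+b=i+1}\big(1+\operatorname{sgn}(a-b)\big)\binom ka\binom{n+1-k}b .$$
*These numbers are positive for $0\le i\le2k-1$.*

*Proof.* Expand (A) using $(1+u)/(1-u)=1+2u+2u^2+\cdots$. No term is negative, and the term with $a=\min(k,i+1)$ is positive. ∎

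### 2.3 The Mather class and the Euclidean distance

**Theorem 2.4.** *Suppose $L$ separates $2k$ points, and put*
$$\Phi(y)=(1+y)^k\,[u^k]\,\big(1+(y-1)u\big)^{d-2g+1-k}\big(1+2(y-1)u\big)^g(1-2u)^{g-1}.$$
*Then $y\,c_{\rm Ma}(\Sigma_k)(y)=\Phi(y)-\Phi(0)$. For $f\in\Sigma_j^\circ$ with $1\le j\le k$,*
$$\operatorname{Eu}_{\Sigma_k}(f)=[x^{k-j}]\,(1+x)^{d-2g+1-k-j}(1+2x)^{2k-d-1}.$$

*Proof.* The spaces $H^0(L|_{2G})^*$ form a subbundle $\mathcal T=R(L;0)-R(L;2)$ of the trivial bundle on $C^{(k)}$ with fibre $H^0(L)^*$. By Lemma 2.1, $\beta_k$ is birational and lifts to the Nash blow-up, with $\widetilde T=\mathcal T(1)/\mathcal O$. By (1.1) and (1.4), the coefficient of $[\mathbb P^i]$ in $c_{\rm Ma}(\Sigma_k)$ is the coefficient of $z^{-i-1}$ in
$$\int_{C^{(k)}}\frac{e_{1+z}(\mathcal T)}{e_z(\mathcal E_k)}=\Big(\frac{1+z}z\Big)^N[x^k]\,\frac{(z+x)^{N-k}}{(1+z+2x)^{N-2k}}\Big(1+\frac x{z+x}-\frac{4x}{1+z+2x}\Big)^g.$$
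Substitute $y=1/z$ and $x=(1+z)u/(1-2u)$. The last parenthesis becomes
$$\frac{(1-2u)(1+2(y-1)u)}{1+(y-1)u},$$
and $[x^k]$ becomes $(1+z)^{-k}[u^k](1-2u)^{k-1}$. The result is $\Phi(y)$.

The fibre $\beta_k^{-1}(f)=C^{(k-j)}$ is smooth, and $\mathcal O(1)$ is trivial on it. The classes $x,\theta$ restrict to the classes with the same names. By (2.2), its normal bundle has Chern class $(1+x)^jc(\mathcal E_k)$. Hence (1.1) and Lemma 1.1 give
$$\operatorname{Eu}_{\Sigma_k}(f)=[x^{k-j}]\,(1+2x)^{2k-N}(1+x)^{N-k-j}\Big(1+\frac x{1+x}-\frac{4x}{1+2x}\Big)^g.$$
The last parenthesis equals $1/((1+x)(1+2x))$. ∎

**Corollary 2.5.** *If moreover $\Sigma_k\ne\mathbb P^n$, then*
$$\operatorname{gEDdeg}(\Sigma_k)=[u^k]\,(1+3u)^{d-2g+1-k}(1+6u)^g(1+2u)^{g-1}.$$

*Proof.* Write $c_{\rm Ma}(\Sigma_k)=\sum a_i[\mathbb P^i]$. By [Alu18, Proposition 2.9], this degree is
$$\sum_i(-1)^{i+1}(2^{i+1}-1)a_i=\Phi(-2)-\Phi(-1)=\Phi(-2).\qquad∎$$

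**Example 2.6.** For $g=0$ and $k=2$, the class $c_{\rm Ma}(\Sigma_2)$ has degree $10-2n$. Thus the positivity of Mather classes proved in [Nog20] for the hypersurfaces does not extend to all secants of rational normal curves. □

## Chapter 3. Projective degrees and the Segre class

In this chapter $\rho=d-2g-2k\ge0$, so that $N=n+1$. We first show that the ideal of $\Sigma_k$ becomes principal on Bertram's blow-up. We then describe the exceptional divisors and their pairwise intersections, and integrate.

### 3.1 Determinantal equations

A factorization $L=A\otimes B$ associates to $f\in H^0(L)^*$ the bilinear form $M_A(f)\colon(s,t)\mapsto f(st)$ on $H^0(A)\times H^0(B)$, as in [EKS88]. Its rank is at most $j$ on $\Sigma_j$. By an *$m$-minor* we mean a form
$$F(f)=\det\big(f(s_at_b)\big)_{1\le a,b\le m},\qquad s_a\in H^0(A),\ t_b\in H^0(B),$$
for any factorization of $L$.

The following is a version of Raynaud's theorem on rank two bundles [Ray82]. We give a direct proof, allowing $k=0$.

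**Lemma 3.1.** *If $f\notin\Sigma_k$, then $M_A(f)$ has rank $k+1$ for general $A\in\operatorname{Pic}^{g+k}C$.*

*Proof.* Suppose not. For a dense set of $A$ there is then a nonzero section in the left kernel. If $G$ is its divisor, $f$ vanishes on $H^0(L(-G))$, so it extends to a functional on $H^0(L|_G)$. The support $D$ of this extension has degree $m$ with $k<m\le g+k$.

Consider the nondegenerate elements of $\mathcal E_m$ that map to the vector $f$. For some $m$, they contain an irreducible family whose image in $\operatorname{Pic}^mC$ has dimension at least $g-(g+k-m)=m-k>0$. By Lemma 2.1(a), the fibre of $\mathcal E_m\to H^0(L)^*$ has tangent space of dimension $h^1(L(-2D))$ at such an element. So along the family,
$$h^0(KL^{-1}(2D))\ge m-k,\qquad\deg KL^{-1}(2D)=2(m-k)-2-\rho\le2g-2.$$
This forces equality in Clifford's inequality. Hence $KL^{-1}(2D)$ is trivial, canonical, or a multiple of a hyperelliptic pencil. Only finitely many classes $\mathcal O(D)$ can then occur, a contradiction. ∎

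### 3.2 The iterated blow-up

Let $\pi\colon X=X_k(L)\to\mathbb P^n$ be obtained by blowing up, in order, $\Sigma_1$ and the strict transforms of $\Sigma_2,\dots,\Sigma_k$. Let $E_j\subset X$ be the total transform of the $j$-th exceptional divisor.

**Theorem 3.2** (Bertram [Ber92, §2]; see also [ENP20, §3.3]).

(a) *The centres and $X$ are smooth. The divisors $E_j$ are smooth and cross normally, and $\pi^{-1}(\Sigma_j)=E_1\cup\dots\cup E_j$ as sets.*

(b) *Let $f\in\Sigma_j^\circ$ have divisor $D$. The projectivized normal space to $\Sigma_j$ at $f$ is $\mathbb PH^0(L(-2D))^*$. The fibre $\pi^{-1}(f)$, with its map to this space, is $X'=X_{k-j}(L(-2D))$. For $i>j$, the divisor $E_i$ cuts the exceptional divisor $E'_{i-j}$ on it.*

Put $H=\pi^*h$ and
$$H_m=mH-\sum_{j<m}(m-j)E_j\qquad(0\le m\le k+1).$$
An $m$-minor $F$ vanishes to order at least $m-j$ along $\Sigma_j$, so it defines a section $\widetilde F$ of $\mathcal O(H_m)$. We compute its restriction to the fibres of $\pi$.

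For $D\in C^{(j)}$ and $m\ge j$ there is a natural contraction
$$\textstyle\bigwedge^mH^0(A)\longrightarrow\det H^0(A|_D)\otimes\bigwedge^{m-j}H^0(A(-D)).$$
It kills $s_1\wedge\dots\wedge s_m$ if the $s_a$ do not span $H^0(A|_D)$. If $s_{j+1},\dots,s_m$ vanish on $D$, the image is $(s_1\wedge\dots\wedge s_j)|_D\otimes(s_{j+1}\wedge\dots\wedge s_m)$. With the last factor viewed in $\bigwedge^{m-j}H^0(A)$, the contraction varies algebraically with $D$. It is onto when $A(-D)$ is nonspecial.

Contracting for both $A$ and $B$ turns an $m$-minor $F$ into an $(m-j)$-minor $F_D$ for $L(-2D)$, with values in the line
$$\Lambda_D=\det H^0(A|_D)\otimes\det H^0(B|_D).$$
The line bundle $\Lambda$ does not depend on the factorization: $\det H^0(A|_D)$ is the norm of $A|_D$ tensored with $\det H^0(\mathcal O_D)$, and norms are multiplicative. A nondegenerate $f\in\langle D\rangle$ induces a perfect pairing of $H^0(A|_D)$ with $H^0(B|_D)$. Its determinant $\operatorname{Nm}(f)\in\Lambda_D^*$ is nonzero and is also independent of the factorization.

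Expanding the determinant in blocks gives
$$F(f+\epsilon v)=\epsilon^{m-j}\operatorname{Nm}(f)\,F_D\big(v|_{H^0(L(-2D))}\big)+O(\epsilon^{m-j+1}).$$
By Theorem 3.2(b), $H_m$ restricts on $X'$ to the corresponding class $H'_{m-j}$, and
$$\widetilde F|_{X'}=\widetilde{F_D}\quad\text{up to a nonzero factor independent of }F.\tag{3.1}$$

The freeness of the classes $H_m$ is known from the theory of stable pairs [Tha94, Ber97]. We need it in the following explicit form.

**Proposition 3.3.** *For $1\le m\le k+1$, the sections $\widetilde F$ given by the $m$-minors generate $\mathcal O(H_m)$.*

*Proof.* We prove more precisely that, given $\xi\in X$, for general $A\in\operatorname{Pic}^{g+m-1}C$ some $m$-minor of $M_A$ has $\widetilde F(\xi)\ne0$. We use induction on $m$, for all $L$ and $k$ at once.

If $\pi(\xi)\notin\Sigma_{m-1}$, apply Lemma 3.1. Otherwise $\pi(\xi)\in\Sigma_j^\circ$ for some $j<m$, with divisor $D$. The bundle $A(-D)$ is general of degree $g+m-j-1\ge g$, and $B(-D)$ is general of degree at least $g$. Both are nonspecial, so every $(m-j)$-minor of $M_{A(-D)}$ has the form $F_D$. We conclude by (3.1) and the induction hypothesis. ∎

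**Corollary 3.4.** *The scheme $\pi^{-1}(\Sigma_k)$ is the divisor $Z=\sum_j(k+1-j)E_j=(k+1)H-H_{k+1}$.*

*Proof.* For $d\ge2g+2k$ the ideal of $\Sigma_k$ is generated in degree $k+1$. This is the case $p=1$ of [ENP20, Theorem 1.2], where our $\Sigma_k$ is called $\Sigma_{k-1}$; the Cohen–Macaulay part of that theorem is completed in [ENP26]. By Proposition 3.3, it remains to show that every form $F$ of degree $k+1$ in the ideal vanishes to order at least $k+1-j$ along $\Sigma_j$.

Let $\widehat F$ be the polarization of $F$, and take $f_1,\dots,f_k$ on the cone over $C$. The coefficient of $t_1^2t_2\cdots t_k$ in $F(\sum t_af_a)=0$ gives $\widehat F(f_1,f_1,f_2,\dots,f_k)=0$. Since $C$ spans $\mathbb P^n$, the form $\widehat F(f_1,f_1,\cdot,\dots,\cdot)$ is zero. So if $f$ is a sum of $j$ points of the cone, $\widehat F$ vanishes whenever $j+1$ of its arguments equal $f$. This is the required order of vanishing. ∎

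### 3.3 Lemma on the exceptional divisors

Fix $j\ge1$ and $l\ge0$ with $i=j+l\le k$. On $S=C^{(j)}\times C^{(l)}$ consider $\mathcal E_j$ and the bundles with fibres
$$W^+=H^0(L(-2D-2D'))^*,\qquad W^-=H^0\big(LK^{-1}(-2D-D')|_{D'}\big).$$
Let
$$P=\mathbb P(\mathcal E_j)\times_S\mathbb P(W^+)\times_S\mathbb P(W^-),$$
with hyperplane classes $h,\zeta^+,\zeta^-$. The last factor is omitted when $l=0$. By Lemma 1.1(a), the line bundle $\Lambda_{D+D'}$ has first Chern class
$$\lambda=(d+2-2g-2i)(x_1+x_2)+2\Theta_{1,1}.$$

**Lemma 3.5.** *If $l>0$, the intersection numbers of $H,H_i,H_{i+1},H_{i-1}$ on $E_j\cap E_i$ equal those of $h,\ \lambda,\ \lambda+\zeta^+,\ \lambda+\zeta^-$ on $P$. If $l=0$, the same holds on $E_j$ for the first three classes.*

*Proof.* Suppose $l>0$. The case $l=0$ is obtained by omitting $D'$ and $f'$ below.

The points of $E_j\cap E_i$ lying on no other exceptional divisor form a dense open set. By Theorem 3.2, they correspond bijectively to the tuples $(D,f,D',f',f'')$ in which

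- $f\in\mathbb PH^0(L|_D)^*$ is nondegenerate;
- $f'\in\mathbb PH^0(L(-2D)|_{D'})^*$ is nondegenerate;
- $f''\in\mathbb P(W^+)$ lies outside the variety $\Sigma_{k-i}$ of $L(-2D-2D')$.

The element $f'$ is a nowhere vanishing section of $KL^{-1}(2D+D')|_{D'}$. Replacing it by its inverse $\omega\in\mathbb P(W^-)$ identifies these tuples with a dense open subset of $P$.

By (3.1), the value of $\widetilde F$ at such a point, for an $m$-minor $F$, is the following, up to a nonzero factor independent of $F$:
$$F_{D+D'}\quad(m=i),\qquad F_{D+D'}(f'')\quad(m=i+1),\qquad F_D(f')\quad(m=i-1).$$
The first two expressions are global sections on $P$ of line bundles with classes $\lambda$ and $\lambda+\zeta^+$.

For the third, put $U_A=H^0(A(-D)|_{D'})$ and $U_B=H^0(B(-D)|_{D'})$. The isomorphism $U_A\to U_B^*$ induced by $f'$ is multiplication by $f'$, so its inverse is multiplication by $\omega$. Use $\bigwedge^{l-1}U=\det U\otimes U^*$. By Cramer's rule, the $(l-1)$-minor $F_D(f')$ is $\operatorname{Nm}(f')$ times a matrix coefficient of multiplication by $\omega$. This coefficient is linear in $\omega$ and takes values in
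$$\Lambda_D\otimes\det U_A\otimes\det U_B=\Lambda_{D+D'}.$$
It is therefore a global section on $P$ of a line bundle with class $\lambda+\zeta^-$.

None of these three systems has a base point on $P$. Given a point, take $A\in\operatorname{Pic}^{g+i}C$ general. Then $A(-D-D')$ and $B(-D-D')$ are nonspecial, so all the contractions and restrictions involved are onto. Multiplication by a nonzero $\omega$ is a nonzero map. Finally, $M_{A(-D-D')}(f'')\ne0$ by Lemma 3.1 with $k=0$.

Thus we have base point free systems on $E_j\cap E_i$ and on $P$, and a bijection of dense open sets that commutes with the corresponding morphisms. The morphisms to $\mathbb P^n$ given by $H$ and $h$ also agree, since both send the tuple to $f$. Intersection numbers of base point free systems count the points in the preimage of general linear spaces. By Bertini's theorem these points are reduced and lie in any prescribed dense open set. So the numbers agree. ∎

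### 3.4 Projective degrees

**Theorem 3.6.** *If $d\ge2g+2k$, then $s(\Sigma_k,\mathbb P^n)$ and the projective degrees of $\psi$ are given by (1.2), with $a=k+1$ and $\kappa_b$ as in (B).*

*Proof.* By Corollary 3.4,
$$\kappa_b=\sum_{j=1}^k(k+1-j)\int_{E_j}H^{n-1-b}H_{k+1}^b .$$
Put $M_i=(k+1)H-\sum_{t\le i}(k+1-t)E_t$, so that $M_k=H_{k+1}$. With $\mu=k+1-i$ we have
$$M_i=H_i+\mu(H_{i+1}-H_i),\qquad M_{i-1}=H_i+\mu(H_i-H_{i-1})=M_i+\mu E_i.$$
On $E_j$ we use the telescoping sum
$$H_{k+1}^b=M_j^b+\sum_{i=j+1}^k\big(M_i^b-M_{i-1}^b\big).$$
Let $T_{j,l}$ be the integral over $E_j$ of $H^{n-1-b}$ times the term with index $i=j+l$. Put $G(v)=(\lambda+\mu v)^b$. Lemma 3.5 gives
$$T_{j,0}=\int_Ph^{n-1-b}G(\zeta^+),\qquad T_{j,l}=-\int_Ph^{n-1-b}\,\frac{G(\zeta^+)-G(-\zeta^-)}{\zeta^++\zeta^-}\quad(l>0).$$

By (1.4), $1/e_v(W^+)$ is the pushforward of $\sum_a(\zeta^+)^av^{-a-1}$. Likewise $1/e_{-v}(W^-)$ is the pushforward of $-\sum_a(-\zeta^-)^av^{-a-1}$. Checking on powers of $v$, we see that both cases are given by the single formula
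$$T_{j,l}=[z^{-1}v^{-1}]\int_S\frac{z^{n-1-b}(\lambda+\mu v)^b}{e_z(\mathcal E_j)\,e_v(W^+)\,e_{-v}(W^-)}.\tag{3.2}$$
By homogeneity we may replace $(\lambda+\mu v)^b$ by $b!\exp(\lambda+\mu v)$. We may also change to the variable $w=v+2x_1+x_2$, since a nilpotent shift does not alter a residue.

We have $W^+=R(L;2,2)$ and $(W^-)^*=R(LK^{-1};2,1)-R(LK^{-1};2,2)$. Lemma 1.1(a) gives
$$e_v(W^+)\,e_{-v}(W^-)=(-1)^l(w+x_2)^{2g-2}\,w^{\,n+3-2g-2j-l}\exp\frac{\Theta_{2,1}}w.$$
Since $d+2-2g-2i=\rho+2\mu$, we also have
$$\lambda+\mu v=\rho(x_1+x_2)+\mu(w+x_2)+2\Theta_{1,1}.$$
Together with (2.2), these identities show that the classes $\Theta$ enter (3.2) through the factor
$$\exp\Big(\frac{\Theta_{1,0}}{z+x_1}+2\Theta_{1,1}-\frac{\Theta_{2,1}}w\Big).$$
Lemma 1.1(b) replaces this factor by the $g$-th power of
$$\det\begin{pmatrix}1+x_1\big(\frac1{z+x_1}+2-\frac4w\big)&x_1\big(2-\frac2w\big)\\[2pt] x_2\big(2-\frac2w\big)&1+x_2\big(2-\frac1w\big)\end{pmatrix}=\frac{\Delta}{(z+x_1)w}.$$
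Collecting the powers of $z$ and $w$, we obtain
$$T_{j,l}=(-1)^l\,b!\,\big[z^{b+1}x_1^jx_2^lw^{\,n+2-g-2j-l}\big]\,\Omega_{j,l}.\qquad∎$$

For a rational normal curve, the ideal of $\Sigma_k$ is generated by the $(k+1)$-minors of any Hankel matrix in $n+1$ variables with at least $k+1$ rows and columns [GP82].

**Corollary 3.7.** *For $n\ge2k$, the map $\psi$ given by these minors has*
$$(k+1)d_b(\psi)-d_{b+1}(\psi)=\sum_{j=1}^k(k+1-j)\binom{n+1-j}{b+1}\binom b{n-2j}(n-2k)^{b-n+2j}\,V(n-2j,\,k+1-j),$$
*where terms with $b<n-2j$ are omitted and*
$$V(\nu,m)=\sum_{l=0}^{m-1}(-1)^l\sum_{a=0}^{\min(2,l)}\binom2a\binom\nu{l-a}(m-l)^{\nu-l+a}(\nu+2-m-l)^{l-a}.$$

*Proof.* For $g=0$, the series $\Omega_{j,l}$ is a function of $(z,x_1)$ times a function of $(w,x_2)$. The first factor contributes
$$\binom{n+1-j}{b+1}\frac{\rho^{\,b-n+2j}}{(b-n+2j)!}.$$
The second, summed over $l$ with signs, contributes $V(n-2j,k+1-j)/(n-2j)!$. ∎

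**Example 3.8.**

1. Take $g=0$, $n=7$, $k=2$. Here $V(3,1)=1$ and $V(5,2)=10$. The $3$-minors define a map with projective degrees $(1,3,9,27,66,126,148,84)$.

2. Take $g=1$, $d=6$, $k=2$. Formula (B) gives $\kappa_1=9$ and $\kappa_b=0$ otherwise. This agrees with the classical fact that $\Sigma_2$ is a complete intersection of two cubics.

3. Take $g=1$, $d=5$, $k=2$, so that $\rho=-1$. Then $\Sigma_2\subset\mathbb P^4$ is a quintic hypersurface, with Segre class $5h/(1+5h)$. Writing this class as in Theorem 3.6 requires $\kappa_2=20$, whereas (B) gives $15$. So the degree bound cannot be lowered in general. □

## Chapter 4. The conjecture

In the range $d\ge2g+2k-1$, the variety $\Sigma_k$ is a hypersurface exactly when $(g,d)$ is $(0,2k)$ or $(1,2k+1)$. We treat both cases, using the Laurent polynomial
$$\mathcal R=(1+uy)\Big(1+\frac yu\Big)=(1+y)^2+y\,\frac{(1-u)^2}u .$$

### 4.1 Rational normal curves

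**Theorem 4.1.** *For all $r\ge1$,*
$$c_i(U_r)=\binom r{\lfloor i/2\rfloor}\binom r{\lceil i/2\rceil},\qquad\sum_id_i(\phi_r)\,t^i=\sum_{a=0}^r\binom ra\,\mathcal C_a\,t^a(1+t)^a .$$
*Thus Conjecture A holds.*

*Proof.* We have $c_i(\mathbb P^{2r})=\binom{2r+1}{i+1}$. Corollary 2.3 and Vandermonde's identity give
$$c_i(U_r)=\sum_{a+b=i+1}\operatorname{sgn}(b-a)\binom ra\binom{r+1}b .$$
Substitute $\binom{r+1}b=\binom rb+\binom r{b-1}$. The first part vanishes by antisymmetry, leaving
$$\sum_{a+b=i}\operatorname{sgn}(b+1-a)\binom ra\binom rb .$$
The terms with $|a-b|\ge2$ cancel in pairs, and a term with $a=b+1$ is zero. Only $(a,b)=(\lfloor i/2\rfloor,\lceil i/2\rceil)$ remains. This proves the first formula.

That formula says that $c_{\rm SM}(U_r)(y)=[u^0](1+u)\mathcal R^r$. Now
$$[u^0](1+u)\frac{(1-u)^{2a}}{u^a}=(-1)^a\Big(\binom{2a}a-\binom{2a}{a-1}\Big)=(-1)^a\,\mathcal C_a .$$
The second expression for $\mathcal R$ therefore gives
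$$c_{\rm SM}(U_r)(y)=\sum_a\binom ra\,\mathcal C_a\,(-y)^a(1+y)^{2r-2a}.$$
For $t=-1/(1+y)$ we have $t(1+t)=-y/(1+y)^2$, and the second formula follows from (1.3). ∎

The statements that [Nog20, Chapter 4] shows to be equivalent to Conjecture A now hold unconditionally. They include the algebraic generating functions for the $c_i(U_r)$ and $d_i(\phi_r)$, and the relation with the Kazhdan–Lusztig polynomials of the graphs $K_{1,1,m}$.

### 4.2 Elliptic normal curves

**Theorem 4.2.** *Let $C\subset\mathbb P^{2k}$ be an elliptic normal curve, and let $\phi$ be the gradient map of the hypersurface $\Sigma_k$. Then*
$$c_{\rm SM}(\Sigma_k)=\sum_{i\text{ odd}}\binom{2k+1}{i+1}[\mathbb P^i],\qquad\sum_id_i(\phi)\,t^i=\frac{1+(1+2t)^{2k+1}}{2(1+t)}.$$
*In particular $\deg\phi=4^k$, and $\Sigma_k$ is never homaloidal.*

*Proof.* By Theorem 2.2,
$$1+y\,c_{\rm SM}(\Sigma_k)(y)=[u^0]\ \mathcal R^k\big(1+2u^2+2u^4+\dots+2y(u+u^3+\cdots)\big).$$
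Since $\mathcal R$ is invariant under $u\mapsto1/u$, this is the sum of the even coefficients of $\mathcal R^k$ plus $y$ times the sum of its odd coefficients. At $u=\pm1$ we have $\mathcal R=(1\pm y)^2$. So the expression equals
$$\tfrac12\big((1+y)^{2k+1}+(1-y)^{2k+1}\big),$$
which gives the first formula. The complement $U$ then satisfies
$$2y\,c_{\rm SM}(U)(y)=(1+y)^{2k+1}-(1-y)^{2k+1},$$
and (1.3) gives the second. ∎
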